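\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\po}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\Pw}{\mathcal P_w}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\title{Deconvolution with unknown noise distribution is possible\\ beyond light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate signal is observed with additive noise whose distribution is unknown and cannot be sampled. Gassiat, Le Corff and Leh\'ericy showed that both distributions are identifiable up to translation if the noise has two independent blocks, the blocks of the signal are suitably dependent, and the Laplace transform of the signal has growth order $\rho<2$. We extend this theorem to every order $\rho$, and to noise whose independence structure is unknown. Besides the absence of Gaussian components, one condition appears: the characteristic function must not decay like $\exp(-c|t|^{2\rho/(\rho-1)})$. This condition is automatic for $\rho<3$, and we show that it is sharp for every $\rho\ge3$. A variant covers all tails lighter than Poisson. We then remove the tail assumption: in every tail class, including the class of all distributions, a residual set of signals is identifiable. Under an explicit dependency assumption, we also give a consistent estimator that requires no moment of the signal or of the noise.
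\end{abstract}

\section{Introduction}

In a deconvolution problem, one wants to recover the law $R$ of a signal $X\in\R^d$ from independent copies of
\[
Y=X+\varepsilon ,
\]
where the noise $\varepsilon$ is independent of $X$ and has law $Q$. The classical theory takes $Q$ as known \cite{Fan,Meister}, or estimates it from a separate sample \cite{Johannes}.

Building on \cite{GR,GLL20}, Gassiat, Le Corff and Leh\'ericy \cite{GLL22} showed that neither is needed when $d\ge2$. Suppose that the coordinates form two known blocks which are independent for the noise. Suppose also that the signal satisfies a dependency assumption, recalled below as H2, and that
\begin{equation}\label{eq:tail}
\mathbb E\exp(\lambda^\top X)\le C\exp(C\|\lambda\|^\rho),\qquad\lambda\in\R^d,
\end{equation}
for some $C$ and some $\rho<2$. Their main theorem states that the law of $Y$ then determines $R$ and $Q$ up to translation.

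The restriction $\rho<2$ asks for tails lighter than Gaussian. H\"alv\"a et al.\ \cite{Halva} reached $\rho<3$ in a model with identically distributed blocks, by excluding signals with a Gaussian component. To our knowledge, this is the widest range available for general signals. Heavier tails are allowed in the repeated measurements model \cite{Kotlarski,EW,CGL24}, but there the two signals being compared must both have that special form. This paper asks how far the tail assumption can be weakened in the general model.

Our first objective is to find the range of validity of H2. Theorem~\ref{th:finite} proves identifiability for every finite $\rho$. It contains the theorem of \cite{GLL22}, and it allows the noise to be any finite sum of independent vectors carried by proper subspaces, which need not be known. One could expect Gaussian components to be the only obstruction for large $\rho$. This is true exactly when $\rho<3$. From $\rho=3$ on, very smooth signals give a second obstruction, and we determine its exact threshold (Theorem~\ref{th:sharp}). Theorem~\ref{th:infinite} goes on to infinite order, up to Poisson tails, where H2 ceases to suffice.

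Our second objective is to do without any tail assumption. Theorem~\ref{th:free} identifies the noise under a new dependency assumption which requires no moment. Theorem~\ref{th:generic} shows that in every tail class, the class of Theorem~\ref{th:finite} extends to an identifiable class that is residual in the sense of Baire. In particular, a generic probability law on $\R^d$ can be deconvolved from unknown noise with two independent blocks. A different genericity result, about supports that force H2, appears in \cite{CGL23}; it yields identifiability only for $\rho<2$.

Section~\ref{sec:ident} states the identifiability results and gives examples. Section~\ref{sec:est} presents a consistent estimator, Section~\ref{sec:sharp} contains the counterexamples, and Section~\ref{sec:conc} lists open questions. The proofs are in the appendices. We do not study rates of convergence, and we use none of the estimation results of \cite{GLL22}, a paper for which an erratum \cite{Erratum} is available.

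\section{Identifiability results}\label{sec:ident}

\subsection{General theorem}

Fix a nonempty family $\V$ of proper linear subspaces of $\R^d$. All noises in this paper satisfy the following assumption.
\begin{itemize}
\item[\bf H1] The noise is a sum of finitely many independent random vectors, each of which takes its values in a subspace belonging to $\V$.
\end{itemize}
The setting of \cite{GLL22}, which we call the \emph{two-block model}, is $\V=\{V_1,V_2\}$ with $V_1=\R^{d_1}\times\{0\}$ and $V_2=\{0\}\times\R^{d_2}$. Its noise laws are the \emph{product laws} $Q^{(1)}\otimes Q^{(2)}$. At the other extreme, $\V$ may consist of all proper subspaces. We set $D=(V_1\cup V_2)\setminus\{0\}$ in the two-block model, and $D=\R^d\setminus\{0\}$ otherwise.

A class of laws is \emph{identifiable} if, for all $R,\tilde R$ in the class and all noise laws $Q,\tilde Q$, the equality
\begin{equation}\label{eq:same}
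R*Q=\tilde R*\tilde Q
\end{equation}
implies that $\tilde R=R*\delta_m$ and $Q=\tilde Q*\delta_m$ for some $m\in\R^d$.

Write $\Phi_\mu$ for the characteristic function of $\mu$. For $\rho>1$, let $\M_\rho$ be the set of laws satisfying \eqref{eq:tail} for some $C$, and put
\[
p=\rho/(\rho-1).
\]
Then $R\in\M_\rho$ if and only if $\po(\|X\|>x)=O(\rme^{-cx^p})$ for some $c>0$, and in this case $\Phi_R$ is entire on $\C^d$. The next assumption concerns an entire function $F$; we say that $R$ satisfies it if $\Phi_R$ does.
\begin{itemize}
\item[\bf H2] For all $V\in\V$ and $z\in\C^d$, the function $u\mapsto F(z+u)$ does not vanish identically on $V^\perp$.
\end{itemize}
In the two-block model, this is the dependency assumption of \cite{GLL22}. We use two further assumptions, the second of which is taken from \cite{Halva}.
\begin{itemize}
\item[\bf H3] For all $v\in D$, $\ \limsup_{t\to\infty}t^{-2p}\log|\Phi_R(tv)|=0$.
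\item[\bf H4] There is no $v\in D$ for which the law of $v^\top X$ is the convolution of a probability law with a nondegenerate Gaussian law.
\end{itemize}
Let $\mathcal C_\rho$ be the set of laws in $\M_\rho$ that satisfy H2, H3 and H4.

\begin{theo}\label{th:finite}
For every $\rho\in(1,\infty)$, the class $\mathcal C_\rho$ is identifiable. More precisely, let $R,\tilde R\in\M_\rho$ satisfy H2 and \eqref{eq:same}. Then $\Phi_{\tilde R}=\rme^g\Phi_R$ for a polynomial $g$ of degree at most $\rho$. The degree is at most $2$ if both laws satisfy H3, and at most $1$ if both satisfy H3 and H4.
\end{theo}

\paragraph{Comments on the assumptions of Theorem~\ref{th:finite}.}
A nonzero entire function $\phi$ of order at most $\rho$ satisfies $\log|\phi(z)|\ge-|z|^{\rho'}$ on arbitrarily large circles, for each $\rho'>\rho$ \cite[Section~8.7]{Titchmarsh}. Since $2p>\rho$ exactly when $\rho<3$, assumption H3 is automatic for $\rho<3$. A Gaussian component forces $|\Phi_R(tv)|\le\rme^{-ct^2}$, so H4 is automatic for $\rho<2$. Thus Theorem~\ref{th:finite} adds no hypothesis in the range of \cite{GLL22}, and needs only H4 in the range of \cite{Halva}.

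For every $\rho$, the failure of H3 or H4 implies that $\Phi_R(tv)=O(\rme^{-ct^2})$ for some $v\in D$. Both assumptions therefore hold unless some $v^\top X$, $v\in D$, has a density that extends to an entire function.

The exponent $2p$ has a simple meaning. Multiplying a characteristic function by $\rme^{it^3}$ moves the part of the density with frequency $t$ to a distance of order $t^2$. The tails allow this only if that part is as small as $\exp(-c(t^2)^p)$. This is a form of the smoothing effect of the Airy equation, see \cite{Kato}.

\medskip
Under a stronger limit on smoothness, the order may be infinite and the characteristic function may have poles.

\begin{theo}\label{th:infinite}
The laws $R$ with the two following properties form an identifiable class.
\begin{itemize}
\item[(a)] Near the origin, $\Phi_R=A/B$, where $A$ and $B$ are entire, do not vanish at $0$, satisfy H2, and
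\[
\log^+\log^+\max_{\|z\|\le r}\big(|A(z)|+|B(z)|\big)=o(r)\qquad(r\to\infty).
\]
\item[(b)] For each $v\in D$, there is $r>0$ such that $\max_{|s-t|\le r}\log|\Phi_R(sv)|=o(t^2)$ as $t\to\infty$.
\end{itemize}
\end{theo}

The growth condition in (a) holds with $B=1$ whenever the tails are lighter than Poisson, that is, $\po(\|X\|>x)=O(\rme^{-Mx\log x})$ for every $M$. The same threshold occurs in Ostrovskii's extension of the theorem of Marcinkiewicz \cite{LO}. Condition (b) holds for ordinary smooth projections, and for supersmooth ones with exponent below $2$. Theorems~\ref{th:finite} and~\ref{th:infinite} are proved in Appendix~\ref{app:A}.

\subsection{Signals with arbitrary tails}

In this subsection we work in the two-block model. When $\Phi_R$ is not analytic, H2 has no meaning, and we replace it by the following assumption.
\begin{itemize}
\item[\bf H5] For every product law $S$, there are numbers $\delta_k\downarrow0$ and points $x_k\in\R^d$ such that, if $\xi\sim S$ is independent of $X\sim R$, each pair $(\delta,x)=(\delta_k,x_k)$ satisfies
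\begin{equation}\label{eq:star}
\po\big(\|X-x\|\ge\delta,\ \|X+\xi-x\|\le1/\delta\big)<\delta\,\po\big(\|X-x\|<\delta\big).
\end{equation}
\end{itemize}
In words, there are places where the signal stands out against anything that a product noise can bring there from elsewhere. Around such a place, the law of $Y$ shows an approximate copy of the noise law. We call $R$ \emph{locally determined} if no other law has a characteristic function equal to $\Phi_R$ near the origin.

\begin{theo}\label{th:free}
Let $R$ satisfy H5, let $\tilde R$ be any law, and assume \eqref{eq:same}. Then $Q=\tilde Q*\mu$ for some probability law $\mu$. If $\tilde R$ also satisfies H5, then $\mu=\delta_m$ for some $m$. In that case $\tilde R=R*\delta_m$, provided that $R$ is locally determined or that $\{\Phi_Q\ne0\}$ is dense.
\end{theo}

The first conclusion assumes nothing about $\tilde R$. It says that the true noise is the largest product noise that can be extracted from the observations. Taking $Q=\delta_0$ shows that H5 is a dependency assumption: a signal satisfying it has no nondegenerate independent summand with independent blocks.

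For an example, fix unit vectors $e_1\in\R^{d_1}$, $e_2\in\R^{d_2}$, and put $\mathbf e=(e_1,e_2)$. Let $R_0$ be any compactly supported law, and let $\alpha_j$ be proportional to $j^{-2}$ with sum $\theta\in(0,1]$. Lemma~\ref{lem:spikes} shows that
\begin{equation}\label{eq:example}
R=(1-\theta)R_0+\sum_{j\ge1}\alpha_j\,\delta_{3^j\mathbf e}
\end{equation}
satisfies H5, however small $\theta$ is.

Identifiability is in fact typical, whatever the tails. For a nondecreasing function $w:[0,\infty)\to[1,\infty)$, let $\Pw$ be the set of laws $R$ with $\int w(\|x\|)R(\rmd x)<\infty$. It is a complete metric space for the distance $\int w(\|x\|)\,|R-R'|(\rmd x)$. The choice $w=1$ gives all laws with the total variation distance. Other choices give polynomial, exponential or Gaussian tails.

\begin{theo}\label{th:generic}
For every nondecreasing $w$, there is a dense $G_\delta$ subset $\mathcal G$ of $\Pw$ such that $\mathcal G\cup(\mathcal C_\rho\cap\Pw)$ is identifiable for each $\rho>1$. When $w=1$, the elements of $\mathcal G$ satisfy H5 and are locally determined. The same statements hold in the closed subspace of $\Pw$ formed by the laws with a density.
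\end{theo}

One cannot replace ``dense $G_\delta$'' by ``dense and open''. Indeed, for compactly supported $R$, the law $R*((1-\theta)\delta_0+\theta\delta_{(e_1,0)})$ tends to $R$ as $\theta\to0$, and no identifiable class contains both laws. Hence no identifiable class has an interior point. Theorems~\ref{th:free} and~\ref{th:generic} are proved in Appendix~\ref{app:B}.

\subsection{Identification of structured submodels}

The signals below are identified within the whole class of Theorem~\ref{th:finite} or~\ref{th:infinite}, so their special form need not be known in advance. In the first two examples, H2 is checked as in \cite{GLL22}.

\paragraph{Noisy independent component analysis.}
Let $X=\sum_{j\le q}a_jZ_j$, where the real sources $Z_j$ are independent and no vector $a_j$ lies in a subspace belonging to $\V$. Suppose that the characteristic function $\phi_j$ of $Z_j$ is a ratio of entire functions of finite order, and that $\log|\phi_j(t)|=o(t^2)$. If $f$ is a nonzero entire function, then $z\mapsto f(a_j^\top z)$ satisfies H2, because $a_j^\top u$ takes all real values for $u\in V^\perp$. As H2 is stable under products, Theorem~\ref{th:infinite} applies. This covers Laplace, logistic and exponential sources, which belong to no $\M_\rho$.

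\paragraph{Errors in variables.}
Take the two-block model with $d_1=d_2=1$. Let $X=(Z,\varphi(Z))$, where $\varphi$ is measurable and one-to-one, and both coordinates are nonnegative. Each coordinate is a function of the other, so neither $\mathbb E[\rme^{izX_1}|X_2]$ nor $\mathbb E[\rme^{izX_2}|X_1]$ vanishes, and H2 holds. A law on a half-line has no entire density, so H3 and H4 hold. Theorem~\ref{th:finite} applies as soon as the tails are $O(\rme^{-cx^p})$ for some $p>1$, whereas \cite{GLL22} requires $p>2$.

\paragraph{Noise with unknown structure.}
Let $\V$ consist of all proper subspaces. The noise may then be an unknown linear mixture of an unknown number of independent variables. If $\Sigma$ is positive definite and $f$ is a nonzero entire function, then $f(z^\top\Sigma z)$ satisfies H2, since $s\mapsto(z+su)^\top\Sigma(z+su)$ is a nonconstant polynomial for real $u\neq0$. Thus Theorem~\ref{th:finite} applies to the uniform law on a solid ellipsoid, and Theorem~\ref{th:infinite} to the multivariate Laplace law, for which $\Phi_R(t)=1/(1+t^\top\Sigma t)$.

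\section{Consistent estimation}\label{sec:est}

Consider the two-block model. Theorem~\ref{th:free} suggests choosing, among the decompositions that fit the data, the one with the most noise. Related extremal principles are used in \cite{SVB} for Gaussian noise and in \cite{DH} for symmetric noise.

Let $\|\cdot\|_\gamma$ be the $L^2$ norm for the standard Gaussian measure on $\R^d$, and let $\hat\Phi_n$ be the empirical characteristic function of $Y_1,\dots,Y_n$. Define
\[
\mathcal A_n=\big\{(R',Q'):\ Q'\text{ is a product law and }\|\Phi_{R'}\Phi_{Q'}-\hat\Phi_n\|_\gamma<n^{-1/3}\big\}.
\]
Let $(\hat R_n,\hat Q_n)\in\mathcal A_n$ minimize $\|\Phi_{Q'}\|_\gamma$ up to $1/n$. The set $\mathcal A_n$ is nonempty and weakly open, so the choice can be made measurably from a fixed countable dense set of pairs.

\begin{theo}\label{th:est}
Assume that $R$ satisfies H5, and that $R$ is locally determined or $\{\Phi_Q\ne0\}$ is dense. Then, almost surely, there are vectors $m_n$ such that $\hat R_n*\delta_{m_n}\to R$ and $\hat Q_n*\delta_{-m_n}\to Q$ weakly.
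\end{theo}

By Theorem~\ref{th:generic}, this single estimator is consistent for a residual set of signal laws and for every product noise. The proof is in Appendix~\ref{app:C}.

\section{Sharpness of the assumptions}\label{sec:sharp}

The counterexamples are in the two-block model with $d_1=d_2=1$. They extend to any block sizes by adding zero coordinates.

Let $Z$ be uniform on $\{-1,1\}$ and let $N$ be independent of $Z$. The signals $(Z,Z)$ and $(Z+N,Z)$ cannot be told apart, and both satisfy H2 if $N$ is Gaussian or Poisson. The Gaussian case, an obstruction known since \cite{Reiersol}, shows that H4 cannot be dropped for any $\rho\ge2$. It also shows that $o(t^2)$ cannot be replaced by $O(t^2)$ in Theorem~\ref{th:infinite}. The Poisson case shows that $o(r)$ cannot be replaced by $O(r)$ there.

The need for H3 is less apparent, because the two signals then differ by a factor that is not a characteristic function.

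\begin{theo}\label{th:sharp}
For every $\rho\ge3$, there are laws $R,\tilde R\in\M_\rho$ and product laws $Q,\tilde Q$ satisfying \eqref{eq:same}, with the following properties.
\begin{itemize}
\item[(i)] Both $R$ and $\tilde R$ satisfy H2 and H4.
\item[(ii)] For both laws and all $v\in D$, the upper limit in H3 is finite.
\item[(iii)] $\Phi_{\tilde R}=\rme^g\Phi_R$ for a polynomial $g$ of degree exactly $3$.
\end{itemize}
\end{theo}

Thus H2 and H4 make $\M_\rho$ identifiable if and only if $\rho<3$. Moreover, rescaling the two signals brings the upper limits in (ii), for unit vectors $v$, arbitrarily close to $0$. So neither the exponent $2p$ nor the value $0$ in H3 can be improved. The construction is given in Appendix~\ref{app:D}.

\section{Conclusion and future works}\label{sec:conc}

Under the dependency assumption of \cite{GLL22}, three obstructions to identifiability appear as the tails get heavier: Gaussian factors at $\rho=2$, cubic factors at $\rho=3$, and Poisson factors at Poisson tails. The first two affect only very smooth signals. None of them prevents a generic signal from being identified, in any tail class.

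Several questions remain. The genericity in Theorem~\ref{th:generic} is topological. It relies on features far out in the tails, and it does not decide the case of a given law such as a multivariate Student law. We do not know whether Theorem~\ref{th:generic} holds for a general family $\V$. Finally, Theorem~\ref{th:est} comes with no rate, and rates would require quantitative forms of the dependency assumptions.

\appendix

\section{Proofs of Theorems~\ref{th:finite} and~\ref{th:infinite}}\label{app:A}

Throughout the appendices we use the following classical facts \cite{Lukacs,LO}.
\begin{itemize}
\item If a characteristic function agrees near $0$ with an analytic function, then the law has an exponential moment and is locally determined. If that function is entire, it equals the Fourier--Laplace transform of the law everywhere.
\item A characteristic function with modulus $1$ near $0$ is that of a Dirac mass.
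\item If characteristic functions converge near $0$ to a function continuous at $0$, then the laws are tight.
\item (Hadamard and Marcinkiewicz.) An entire characteristic function of one variable, of finite order and without zeros, is that of a Gaussian law or of a Dirac mass.
\end{itemize}

\subsection{Recovering the zeros}

As in \cite{GLL20,GLL22}, the first step is to show that the two signals have the same complex zeros. To handle a general family $\V$, we eliminate the noise by finite differences, as in proofs of the Darmois--Skitovich theorem \cite{KLR}.

\begin{lem}\label{lem:zeros}
Let $F,\tilde F$ be entire functions that satisfy H2 and do not vanish at $0$. Assume that $F\Phi_Q=\tilde F\Phi_{\tilde Q}$ near $0$ in $\R^d$. Then $\tilde F=\rme^gF$ with $g$ entire and $g(0)=0$. If $z\mapsto g(zv)$ is a polynomial of degree at most $n$ for every $v\in D$, then $g$ is a polynomial of degree at most $n$.
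\end{lem}

\begin{proof}
Define $g=\log(\tilde F/F)$ near $0$, with $g(0)=0$. By H1, $g=\psi_1+\dots+\psi_k$ on a real neighbourhood of $0$, where $\pm\psi_j$ is the logarithm of the characteristic function of a vector with values in some $W_j\in\V$. The function $\psi_j$ is unchanged by small translations in $W_j^\perp$. Take one finite difference along each $W_j^\perp$ and let the steps tend to $0$. Since $g$ is smooth, we get
\begin{equation}\label{eq:pde}
\partial_{u_1}\cdots\partial_{u_k}\log(\tilde F/F)=0\qquad\text{for all }u_1\in W_1^\perp,\dots,u_k\in W_k^\perp .
\end{equation}
The left side is single-valued and holomorphic on the complement of $\mathcal Z=\{F\tilde F=0\}$. This complement is connected, so \eqref{eq:pde} holds on all of it.

Let $z$ be a regular point of the hypersurface $\mathcal Z$. In a small neighbourhood of $z$, the set $\mathcal Z$ is a connected manifold $\{h=0\}$ with $\nabla h\neq0$, and $\tilde F/F=h^mE$ with $m\in\mathbb Z$ and $E$ holomorphic without zeros. Suppose that $m\ne0$. Multiplying \eqref{eq:pde} by $h^k$ and letting $h\to0$ gives
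\[
m(-1)^{k-1}(k-1)!\prod_{j\le k}\partial_{u_j}h=0\qquad\text{on }\{h=0\}.
\]
On a connected complex manifold, a product of nonzero holomorphic functions is nonzero. Hence there is an index $j$ such that $\partial_uh=0$ on $\{h=0\}$ for every $u\in W_j^\perp$. These constant vector fields are tangent to $\{h=0\}$, so $z+u\in\mathcal Z$ for all small $u\in W_j^\perp$. By analyticity, $F$ or $\tilde F$ vanishes on $z+W_j^\perp$, which contradicts H2.

Therefore $m=0$. So $\tilde F/F$ and its inverse are holomorphic outside the singular set of $\mathcal Z$. This set has codimension at least $2$, so both functions are entire, and $g$ extends to an entire function.

Under the last hypothesis, each homogeneous part of $g$ of degree greater than $n$ vanishes on $D$. It is then zero, because either $D=\R^d\setminus\{0\}$, or we are in the two-block model and $g(z)=g(z_1,0)+g(0,z_2)$.
\end{proof}

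In the two proofs below, we fix $v\in D$ and write $\phi(z)=\Phi_R(zv)$, $\tilde\phi(z)=\Phi_{\tilde R}(zv)$ and $P(z)=g(zv)$. To prove identifiability, it is enough to show that $P$ is linear. Indeed, Lemma~\ref{lem:zeros} and Hermitian symmetry then give $g(t)=im^\top t$ with $m\in\R^d$, so that $\tilde R=R*\delta_m$. As the analytic function $\Phi_R$ is nonzero on a dense subset of $\R^d$, \eqref{eq:same} yields $Q=\tilde Q*\delta_m$.

\subsection{Proof of Theorem~\ref{th:finite}}

Lemma~\ref{lem:zeros} gives $\Phi_{\tilde R}=\rme^g\Phi_R$. By \eqref{eq:tail},
\begin{equation}\label{eq:ridge}
\max\big(\log|\phi(z)|,\log|\tilde\phi(z)|\big)\le C+C|\im z|^\rho .
\end{equation}
By Hadamard's factorization theorem, $P$ is a polynomial of degree $n\le\rho$. This proves the first claim about $g$. By Hermitian symmetry, $P(z)=\sum_{k\le n}a_k(iz)^k$ with real $a_k$.

Assume H3 for both laws, and suppose that $n\ge3$. Then $\rho\ge3$, so $2p\le3$.

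If $n$ is even, then $\re P(t)$ has constant sign and modulus at least $ct^4$ for large $t$. Since $|\tilde\phi|=\rme^{\re P}|\phi|$ and both moduli are at most $1$ on $\R$, one of them is at most $\rme^{-ct^4}$. This contradicts H3.

If $n$ is odd, fix a small $\delta>0$. For large $t$, consider the circle with centre $t$ and radius $r=\delta t^{2/(\rho-1)}\le\delta t$. At a point $z=x+iy$ of this circle,
\[
\re P(z)=\pm na_nx^{n-1}y+O(t^{n-3}r^3)+O(t^{n-1}),
\]
where the sign depends only on $n$, and the constants do not depend on $\delta$. Note that $r\to\infty$. So if $\delta$ is small and $t$ is large, then $\re P\ge crt^2$ on one of the arcs $\{y\ge r/2\}$ and $\{y\le-r/2\}$, with $c>0$ independent of $\delta$. This arc is one third of the circle, and on it
\[
\log|\phi|=\log|\tilde\phi|-\re P\le C+Cr^\rho-crt^2 .
\]
On the rest of the circle we use \eqref{eq:ridge}. Since $\log|\phi|$ is subharmonic,
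\[
\log|\phi(t)|\le C+Cr^\rho-\tfrac c3rt^2=C+\big(C\delta^\rho-\tfrac c3\delta\big)t^{2p}.
\]
The last coefficient is negative for small $\delta$, which again contradicts H3. Hence $n\le2$.

Finally, $P(t)=ia_1t-a_2t^2$. If $a_2>0$ then $\tilde R$ violates H4, and if $a_2<0$ then $R$ does. So $P$ is linear under H4. \qed

\subsection{Proof of Theorem~\ref{th:infinite}}

Apply Lemma~\ref{lem:zeros} to $F=A\tilde B$ and $\tilde F=\tilde AB$. By (a) and Jensen's inequality, the means of $\big|\log|F(zv)|\big|$ and $\big|\log|\tilde F(zv)|\big|$ over the circle $|z|=r$ are at most $\rme^{o(r)}$. The same then holds for the mean of $|\re P|$. By the Schwarz integral formula, $P$ has exponential type zero.

Both laws have an exponential moment. So $\phi$ and $\tilde\phi$ are holomorphic and bounded by some $M$ in a strip $|\im z|<\delta\le1$, where $\tilde\phi=\rme^P\phi$. Take $r$ such that (b) holds for both laws, and let
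\[
K=\{x+iy:\ |x|\le r+1,\ |y|\le\delta/2\}.
\]
Every nonnegative superharmonic function $u$ in the strip satisfies $\int_{t+K}u\le C\inf_{t+K}u$, with $C$ independent of $u$ and $t$. This weak Harnack inequality follows from the mean value inequality along a chain of discs. We apply it to $\log(M/|\phi|)$ and $\log(M/|\tilde\phi|)$. By (b) and Hermitian symmetry,
\[
\int_{t+K}|\re P|=o(t^2)\qquad(t\to\pm\infty).
\]
Interior estimates for the harmonic function $\re P$ give $\re P(t)=o(t^2)$ and $P'(t)=o(t^2)$ on the real line. An entire function of exponential type zero with polynomial growth on $\R$ is a polynomial \cite[Chapter~6]{Boas}. Hence $P'$ has degree at most $1$, and $P(t)=ia_1t-a_2t^2$ with real $a_1,a_2$. The bound on $\re P$ forces $a_2=0$. \qed

\section{Proofs of Theorems~\ref{th:free} and~\ref{th:generic}}\label{app:B}

\subsection{Proof of Theorem~\ref{th:free}}

\begin{lem}\label{lem:factor}
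Assume \eqref{eq:same}. Suppose that, for the law $S=Q*\tilde Q$, inequality \eqref{eq:star} holds along a sequence $(\delta_k,x_k)$ with $\delta_k\to0$. Then $Q=\tilde Q*\mu$ for a probability law $\mu$.
\end{lem}

\begin{proof}
Put $m_k=\po(\|X-x_k\|<\delta_k)>0$, and define the measures $\nu_k=R(x_k+\cdot)/m_k$ and $\mu_k=\tilde R(x_k+\cdot)/m_k$. Then $\nu_k*Q=\mu_k*\tilde Q$. Write $\nu_k=\nu_k'+\nu_k''$, where $\nu'_k$ is the restriction to the open ball of radius $\delta_k$ about $0$. The $\nu_k'$ are probability laws tending to the Dirac mass at $0$. By \eqref{eq:star}, $\nu''_k*S\to0$ vaguely.

Choose a compact set $K_0$ with $\tilde Q(K_0)\ge1/2$. For every positive measure $\sigma$ and every compact set $K$,
\begin{equation}\label{eq:dom}
\sigma(K)\le2\,(\sigma*\tilde Q)(K+K_0).
\end{equation}
With $\sigma=\nu_k''*Q$, this shows that $\nu_k''*Q\to0$, and hence that $\mu_k*\tilde Q\to Q$ vaguely. With $\sigma=\mu_k$, it then shows that $(\mu_k)$ is bounded on compact sets. Along a subsequence, $\mu_k$ converges vaguely to a measure $\mu$.

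It remains to check that no mass comes in from infinity. Let $\tilde Q_r$ be the restriction of $\tilde Q$ to the ball of radius $r$, and let $\tilde Q^r=\tilde Q-\tilde Q_r$. Since $\tilde Q_r$ has compact support, $\mu_k*\tilde Q_r\to\mu*\tilde Q_r$ vaguely. Moreover,
\[
\mu_k*\tilde Q^r*\tilde Q=\nu_k*Q*\tilde Q^r\le\nu'_k*Q*\tilde Q^r+\nu_k''*S .
\]
So \eqref{eq:dom} gives $\limsup_k(\mu_k*\tilde Q^r)(K)\le2\tilde Q^r(\R^d)$ for every compact set $K$. For $\varphi$ continuous with compact support, it follows that
\[
\Big|\int\varphi\,\rmd Q-\int\varphi\,\rmd(\mu*\tilde Q_r)\Big|\le2\|\varphi\|_\infty\tilde Q^r(\R^d).
\]
Letting $r\to\infty$ gives $Q=\mu*\tilde Q$. In particular, $\mu$ has mass $1$.
\end{proof}

Since $Q*\tilde Q$ is a product law, the lemma gives the first claim of Theorem~\ref{th:free}. If $\tilde R$ satisfies H5, we also have $\tilde Q=Q*\tilde\mu$. Then $\Phi_\mu\Phi_{\tilde\mu}=1$ near $0$, so $\mu=\delta_m$ for some $m$. By \eqref{eq:same}, the characteristic functions of $\tilde R$ and $R*\delta_m$ agree on $\{\Phi_Q\ne0\}$, which contains a neighbourhood of $0$. This proves the last claim. \qed

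\subsection{Peaks that a product noise cannot hide}

Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(0)=1$ and $\omega(r+s)\le\omega(r)\omega(s)$. For a product law $S=S_1\otimes S_2$, put $M(S)=\max_i\int\omega(\|y\|)S_i(\rmd y)$.

\begin{lem}\label{lem:spikes}
Let $(L_j)_{j\ge1}$ be a finite or infinite sequence with $L_1\ge1$ and $L_{j+1}\ge3L_j$. Let $\delta,\alpha_j\in(0,1]$, and put $x_j=L_j\mathbf e$ and $m_j=\alpha_j/\omega(L_j)^2$. Assume that $\sum_jm_j\le1$, and let
\[
R=\Big(1-\sum_jm_j\Big)R_0+\sum_jm_j\sigma_j ,
\]
where the law $R_0$ is carried by $\{\|x\|\le r_0\}$ and the law $\sigma_j$ by $\{\|x-x_j\|<\delta\}$. For a product law $S$, let $\beta_j$ be the left side of \eqref{eq:star} at $x=x_j$. Then, with $r=1/\delta+r_0+1$,
\[
\sum_j\sqrt{\alpha_j}\,\sqrt{\beta_j/m_j}\le(2r+1)\,\omega(r)\,M(S).
\]
\end{lem}

\begin{proof}
Set $L_0=0$ and $m_0=1$. For $j\ge1$ and $l\ge0$ with $l\ne j$, let $s_i(j,l)$ be the $S_i$-measure of the closed ball with centre $(L_j-L_l)e_i$ and radius $r$. The component $\sigma_j$ does not contribute to $\beta_j$, so
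\[
\beta_j\le\sum_{l\ne j}m_l\,s_1(j,l)\,s_2(j,l).
\]
We take square roots term by term, and use $\omega(L_j)\sqrt{m_l}\le\omega(L_j)/\omega(L_l)\le\omega(|L_j-L_l|)$. This gives
\[
\sum_j\sqrt{\alpha_j}\sqrt{\beta_j/m_j}=\sum_j\omega(L_j)\sqrt{\beta_j}\le\frac12\sum_{i=1}^2\sum_{j}\sum_{l\ne j}\omega(|L_j-L_l|)\,s_i(j,l).
\]
For $l<j$, the difference $L_j-L_l$ lies in $[2L_j/3,L_j]$. Hence the differences attached to distinct ordered pairs are at distance at least $1$ from each other. A point $y$ therefore lies in at most $2r+1$ of the balls, and $\omega(|L_j-L_l|)\le\omega(r)\omega(\|y\|)$ for each of them. Integrating with respect to $S_i$ finishes the proof.
\end{proof}

For the law \eqref{eq:example}, take $\omega=1$. Since $\sum_j\sqrt{\alpha_j}=\infty$, the lemma gives $\inf_j\beta_j/m_j=0$ for every $S$ and $\delta$. So H5 holds.

\subsection{Proof of Theorem~\ref{th:generic}}

We use two classical theorems. Let $\kappa$ be a positive nonincreasing function such that $r\kappa(r)$ is nondecreasing, and put $I=\int_1^\infty\kappa(r)\,\rmd r/r$.
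\begin{itemize}
\item (Ingham \cite{Ingham}.) If $I<\infty$, there are nonzero continuous functions, supported in arbitrarily small intervals around $0$, whose Fourier transform is $O(\rme^{-|x|\kappa(|x|)})$.
\item (Levinson \cite{Levinson}.) If $I=\infty$, an integrable function on $\R$ that is $O(\rme^{-|x|\kappa(|x|)})$, and whose Fourier transform vanishes on an interval, is zero.
\end{itemize}
Multiplying $w$ by a constant, we may assume that $\ell=\log w\ge1$. Compactly supported laws are dense in $\Pw$. All perturbations below have densities, so the proof applies without change to the subspace of laws with a density.

The main task is to find a dense $G_\delta$ set of laws $R$ with the following property.
\begin{itemize}
\item[(P)] Whenever \eqref{eq:same} holds with $\tilde R\in\Pw$, there is a law $\mu$ such that $\Phi_{\tilde R}=\Phi_\mu\Phi_R$ near $0$.
\end{itemize}
Let $\Pi$ be the product of the two block marginals of $R$, and define $\tilde\Pi$ from $\tilde R$ in the same way. As observed in \cite{GLL22}, dividing \eqref{eq:same} by its two marginal identities gives
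\begin{equation}\label{eq:basic}
\Phi_R\,\Phi_{\tilde\Pi}=\Phi_{\tilde R}\,\Phi_\Pi\qquad\text{near }0 .
\end{equation}
We distinguish two cases, according to the value of $\tau=\liminf_{r\to\infty}\ell(r)/r$.

\paragraph{Step 1: property (P) when $\tau=\infty$.}
All laws in $\Pw$ now have entire characteristic functions, so \eqref{eq:basic} holds on $\C^d$. For $\lambda\in\R^{d_2}$, let $R_\lambda$ be the first block marginal of the law proportional to $\rme^{\lambda^\top x_2}R(\rmd x)$. Evaluating \eqref{eq:basic} at $(t_1,-i\lambda)$ gives
\begin{equation}\label{eq:tilt}
\Phi_{R_\lambda}(t_1)\,\Phi_{\tilde R}(t_1,0)=\Phi_{\tilde R_\lambda}(t_1)\,\Phi_R(t_1,0).
\end{equation}
Let $\mathcal O_k$ be the set of $R$ such that, for some $\lambda$, the covariance matrix of $R_\lambda$ has trace less than $1/k$. This set is open. To see that it is dense, take a law carried by $\{\|x\|\le r_0\}$. Mix it, with an arbitrarily small weight, with the uniform law on the ball with centre $(r_0+2)\mathbf e$ and radius $1/(2k)$. For $\lambda=se_2$ and $s\to\infty$, the tilted law concentrates on this ball, so the mixture lies in $\mathcal O_k$.

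Let $R\in\bigcap_k\mathcal O_k$. Along some sequence $\lambda_k$, suitable translates of $R_{\lambda_k}$ tend to the Dirac mass at $0$. By \eqref{eq:tilt}, the same translates of $\tilde R_{\lambda_k}$ have characteristic functions that converge near $0$ to $\Phi_{\tilde R}(t_1,0)/\Phi_R(t_1,0)$. They are tight, so this ratio agrees near $0$ with the characteristic function of a law $\mu_1$. Exchanging the blocks gives a second dense $G_\delta$ set and a law $\mu_2$. On the intersection of the two sets, \eqref{eq:basic} gives (P) with $\mu=\mu_1\otimes\mu_2$.

\paragraph{Step 2: a regular minorant of $w$ when $\tau<\infty$.}
Choose $r_1\ge1$ such that $\ell(s)/s\ge0.9\,\tau$ for $s\ge r_1$, and define
\[
\kappa(r)=\inf_{r_1\le s\le\max(r,r_1)}\frac{\ell(s)}s,\qquad\omega(r)=\rme^{r\kappa(r)}.
\]
The function $\kappa$ is positive and nonincreasing, so $\omega(r+s)\le\omega(r)\omega(s)$. Also $\omega(0)=1$ and $\omega\le w(r_1)\,w$. For $r_1\le r<r'$ we have $r'\kappa(r')\ge\min(r'\kappa(r),\ell(r))\ge r\kappa(r)$, so $\omega$ is nondecreasing. We claim that
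\begin{equation}\label{eq:good}
w(\sqrt2L)\le\omega(L)^2\quad\text{for arbitrarily large }L .
\end{equation}
It suffices to find arbitrarily large $s$ with $\ell(s)/s\le\sqrt2\,\kappa(s)$, and to take $L=s/\sqrt2$. If $\tau>0$, any sequence along which $\ell(s)/s\to\tau$ will do, because $0.9\sqrt2>1$. If $\tau=0$, choose $s\in[r_1,r]$ with $\ell(s)/s\le\sqrt2\,\kappa(r)\le\sqrt2\,\kappa(s)$. As $r\to\infty$, we have $1/s\le\sqrt2\,\kappa(r)\to0$, so $s\to\infty$.

\paragraph{Step 3: property (P) when $\tau<\infty$.}
Consider the laws $R\in\Pw$ such that, for every product law $S$ with $M(S)\le k$, inequality \eqref{eq:star} holds with $\delta=1/k$ and some $x$. Let $\mathcal O_k$ be the interior of this set. We show that $\mathcal O_k$ is dense.

Let $R_0$ have compact support, and let $\theta\in(0,1)$. In Lemma~\ref{lem:spikes}, take $N$ numbers $L_j$ that satisfy \eqref{eq:good}, take $\alpha_j=\theta/N$, and let $\sigma_j$ be uniform on $\{\|x-x_j\|<\delta,\ \|x\|<\sqrt2L_j\}$. The distance from the resulting law $R$ to $R_0$ is at most $\theta\,(1+\int w(\|x\|)R_0(\rmd x))$, whatever $N$ is. If $M(S)\le k$, the lemma gives
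\[
\min_j\frac{\beta_j}{m_j}\le\frac{(2r+1)^2\omega(r)^2k^2}{\theta N}\le\frac\delta2
\]
for $N$ large, independently of $S$. Now perturb $R$ by at most $\delta\min_jm_j/5$ in total variation. At the minimizing index, the left side of \eqref{eq:star} stays at most $0.7\,\delta m_j$, and the right side stays at least $0.8\,\delta m_j$. Hence $R\in\mathcal O_k$, and $\mathcal O_k$ is dense.

Let $R\in\bigcap_k\mathcal O_k$, and let $\tilde R\in\Pw$ satisfy \eqref{eq:same}. We claim that there is a product law $\Theta$ with $M(\Theta)<\infty$ and
\begin{equation}\label{eq:global}
R*(\tilde\Pi*\Theta)=\tilde R*(\Pi*\Theta).
\end{equation}
The signed measure $\nu=R*\tilde\Pi-\tilde R*\Pi$ satisfies $\int\omega(\|x\|)|\nu|(\rmd x)<\infty$. By \eqref{eq:basic}, its Fourier transform vanishes on a neighbourhood $\mathcal U$ of $0$.

If $I=\infty$, project $\nu$ on any line and convolve with a continuous function of compact support. The result is $O(1/\omega(|x|))$, so it is zero by Levinson's theorem. Thus $\nu=0$, and we take for $\Theta$ the Dirac mass at $0$.

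If $I<\infty$, let $f$ be the Fourier transform of a function given by Ingham's theorem. Let $\Theta$ have independent coordinates with density proportional to $|f|^4$. Then $M(\Theta)<\infty$, because $\omega(|x|)|f(x)|^4\le C|f(x)|^2$. If the interval is small enough, $\Phi_\Theta$ is supported in $\mathcal U$, and \eqref{eq:global} follows.

The product law $S=\Pi*\tilde\Pi*\Theta*\Theta$ has $M(S)<\infty$. So for every large $k$, it satisfies \eqref{eq:star} with $\delta=1/k$ and some $x$. Lemma~\ref{lem:factor}, applied to \eqref{eq:global}, gives $\tilde\Pi*\Theta=\mu*\Pi*\Theta$. Together with \eqref{eq:basic}, this is (P). If $w$ is constant, then $M(S)<\infty$ for every product law $S$, so $R$ also satisfies H5.

\paragraph{Step 4: two more generic properties.}
Let $\mathcal D_k$ be the set of $R\in\Pw$ such that every law $R'$ with $\Phi_{R'}=\Phi_R$ on $\{\|t\|\le1/k\}$ is at Prokhorov distance less than $1/k$ from $R$. It contains the compactly supported laws. Its complement is closed: if $R_n\to R$ and $R_n'$ witnesses that $R_n\notin\mathcal D_k$, then $(R'_n)$ is tight, and any limit point witnesses that $R\notin\mathcal D_k$. So $\bigcap_k\mathcal D_k$ is a dense $G_\delta$ set of locally determined laws.

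Next, for each open ball with rational centre and radius, consider the laws whose characteristic function is not identically zero on that ball. They form an open set which contains the compactly supported laws. Hence $\{\Phi_R\ne0\}$ is dense for $R$ in a dense $G_\delta$ set.

Let $\mathcal G$ be the intersection of these two sets with the set from Step~1 or Step~3.

\paragraph{Step 5: identifiability.}
Let $R,\tilde R\in\mathcal G\cup(\mathcal C_\rho\cap\Pw)$ satisfy \eqref{eq:same}. By Theorem~\ref{th:finite} and symmetry, we may assume that $R\in\mathcal G$. Let $\mu$ be given by (P). We show that $\mu$ is a Dirac mass.

If $\tilde R\in\mathcal G$, property (P) for $\tilde R$ shows that $|\Phi_\mu|=1$ near $0$, as required.

If $\tilde R\in\mathcal C_\rho$, then $\tilde R$ is locally determined, so $\tilde R=R*\mu$. Both factors belong to $\M_\rho$, since the Laplace transform of any law is at least $\frac12\rme^{-C\|\lambda\|}$ for some $C$. Near $0$ we have $\Phi_\mu=\Phi_Q/\Phi_{\tilde Q}$, so $\Phi_\mu(z)=\Phi_\mu(z_1,0)\Phi_\mu(0,z_2)$ on $\C^d$. Assumption H2 for $\tilde R$ then shows that $\Phi_\mu$ has no zero. So each projection of $\mu$ is Gaussian or degenerate. By H4 it is degenerate for every $v\in D$, and $\mu$ is a Dirac mass.

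Write $\mu=\delta_m$. Since $R$ is locally determined, $\tilde R=R*\delta_m$. Since $\{\Phi_R\ne0\}$ is dense, $Q=\tilde Q*\delta_m$. \qed

\section{Proof of Theorem~\ref{th:est}}\label{app:C}

The variable $\|\hat\Phi_n-\Phi_R\Phi_Q\|_\gamma$ has mean at most $n^{-1/2}$, and it changes by at most $2/n$ when one observation is changed. By the bounded differences inequality and the Borel--Cantelli lemma, almost surely $(R,Q)\in\mathcal A_n$ for all large $n$. On this event, $\hat R_n*\hat Q_n\to R*Q$ weakly, and $\limsup_n\|\Phi_{\hat Q_n}\|_\gamma\le\|\Phi_Q\|_\gamma$.

When a sequence of convolutions is tight, its two factors are tight after opposite translations \cite[Chapter~III, Theorem~2.2]{Parthasarathy}. Let $(\tilde R,\tilde Q)$ be a limit point of the translated pairs. Then $\tilde Q$ is a product law, \eqref{eq:same} holds, and $\|\Phi_{\tilde Q}\|_\gamma\le\|\Phi_Q\|_\gamma$. By Theorem~\ref{th:free}, $\Phi_Q=\Phi_{\tilde Q}\Phi_\mu$ for some law $\mu$. The last inequality then forces $|\Phi_\mu|=1$ near $0$, so $\mu=\delta_m$. As at the end of the proof of Theorem~\ref{th:free}, $\tilde R=R*\delta_m$. Every limit point is thus a translate of $(R,Q)$, and adjusting the translations gives the result. \qed

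\section{Proof of Theorem~\ref{th:sharp}}\label{app:D}

Fix $\rho\ge3$, so that $1<p\le3/2$, and put $q=p/(2-p)>1$. For $0\le\tau\le\tau_0$ and $0\le\eta\le1$, define
\[
U_{\tau,\eta}F(x)=\frac1{2\pi}\int_\R\exp\Big(-itx+\frac{\eta t^2}2-\frac{i\tau t^3}3\Big)F(t)\,\rmd t .
\]
The difficulty is to find $F$ for which this function is nonnegative both for $\tau=0$ and for some $\tau>0$. The constant $\tau_0>0$ is small, and will be decreased finitely many times. In Steps 1 to 3, all bounds are uniform in $\tau$ and $\eta$.

\paragraph{Step 1: a function with cubic decay.}
Let $\psi(z)=\mathrm{Ai}(z^2)$, where $\mathrm{Ai}$ is the Airy function. Then $\psi$ is even, entire and positive on $\R$. The standard asymptotics of $\mathrm{Ai}$ show that $\psi(z)=O(\rme^{|z|^3})$ on $\C$, and that $\psi(z)=O(\rme^{-|z|^3/3})$ for $|\arg(\pm z)|\le\pi/9$.

Let $\Psi$ be a dilate of $\psi*\psi$, normalized by $\Psi(0)=1$. It is positive on $\R$. It is also the characteristic function of an even density $h$, because the inverse Fourier transform of $\psi*\psi$ is a positive multiple of the square of a real function. The bounds on $\psi$ give
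\[
|\Psi(t+is)|\le C\exp(-a|t|^3+b|s|^3)
\]
for some $a,b>0$. We choose the dilation so that $b\le10^{-5}$ and $h$ has variance less than $1/2$.

For $n\in\mathbb Z$ and $\lambda\in[1/2,1]$, put $\Psi_{n,\lambda}(z)=\Psi(\lambda(z-n))$. Then
\begin{equation}\label{eq:packet}
|U_{\tau,\eta}\Psi_{n,\lambda}(x)|\le
\begin{cases}
C\rme^{n^2}&\text{for all }x,\\
C\rme^{n^2-18|x|^{3/2}}&\text{if }|x|\ge4\tau n^2 .
\end{cases}
\end{equation}
Indeed, move the contour to the line $z=n+\sigma+is$, $\sigma\in\R$. There the integrand is bounded by
\[
C\exp\big(sx+n^2+\sigma^2+2\tau n^2|s|+2\tau(|\sigma|^3+|s|^3)-a|\sigma|^3/8+b|s|^3\big).
\]
If $2\tau_0\le\min(a/16,b)$, the integral is at most $C\exp(sx+n^2+2\tau n^2|s|+2b|s|^3)$. The choices $s=0$ and $s=-40\,\mathrm{sgn}(x)|x|^{1/2}$ give \eqref{eq:packet}.

\paragraph{Step 2: the effect of the cubic factor on a Gaussian density.}
Let $u_v=U_{\tau,0}[\rme^{-vt^2/2}]$. We claim that, for $v\ge1$,
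\begin{equation}\label{eq:gauss}
u_v(x)\ge cv^{-1/2}\rme^{-3x^2/v}\ \text{ if }8\tau|x|\le v^2,\qquad|u_v(x)|\le\rme^{-v^3/(200\tau^2)}\ \text{ otherwise.}
\end{equation}
For real $s$ with $v+2\tau s>0$, a shift of the contour gives
\[
u_v(x)=\exp\big(vs^2/2+\tau s^3/3-sx\big)\,u_{v+2\tau s}(x-vs-\tau s^2).
\]
If $8\tau|x|\le v^2$, the equation $vs+\tau s^2=x$ has a solution with $|s|\le2|x|/v$. For this $s$ we have $\tau|s|\le v/4$. So $v'=v+2\tau s$ lies in $[v/2,3v/2]$, and the exponent is $-vs^2/2-2\tau s^3/3\ge-3x^2/v$. Moreover, for small $\tau_0$,
\[
u_{v'}(0)=\frac1{2\pi\sqrt{v'}}\int\rme^{-t^2/2}\cos\Big(\frac{\tau t^3}{3v'^{3/2}}\Big)\rmd t\ge\frac c{\sqrt v}.
\]
If $8\tau|x|>v^2$, take $s=\mathrm{sgn}(x)\,v/(8\tau)$. The exponent is at most $(\frac1{128}+\frac1{1536}-\frac1{64})v^3/\tau^2$, and $|u_{v+2\tau s}|\le1$. This proves \eqref{eq:gauss}.

\paragraph{Step 3: positive tails.}
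Define the entire functions
\[
\Gamma(z)=\sum_{j\ge2}\rme^{-j^q-jz^2/2},\qquad K(z)=\sum_{n\ne0}\rme^{-|n|^{2p}}\Psi(z-n).
\]
The first will make the tails positive, and the second will give property (ii). Since $2q/(q-1)=\rho\ge3$, the functions $\Psi$, $\Gamma$ and $K$ are all $O(\rme^{C|z|^\rho})$.

We have $U_{\tau,\eta}(\Psi\Gamma)=\sum_j\rme^{-j^q}I_j$, where
\[
I_j=u_{j-\eta}*h=\mathcal N_j*U_{\tau,\eta}\Psi
\]
and $\mathcal N_j$ is the centred Gaussian density with variance $j$. Let $|x|$ be large. We bound three contributions to the sum at $x$.
\begin{itemize}
\item For $j<|x|^{2-p}/48$, the second expression for $I_j$ and \eqref{eq:packet} give
\[
|I_j(x)|\le C\rme^{-x^2/(8j)}+C\rme^{-18|x/2|^{3/2}}\le C\rme^{-6|x|^p}.
\]
\item For $j\ge|x|^{2-p}/48$, we have $j-\eta\ge|x|^{2-p}/96$. By \eqref{eq:gauss}, the negative part of $u_{j-\eta}$ is everywhere at most $\exp(-c|x|^{6-3p}/\tau_0^2)$, with $c$ a numerical constant. Since $6-3p\ge p$, this is at most $\rme^{-6|x|^p}$ for small $\tau_0$.
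\item For $j=\lceil|x|^{2-p}\rceil+1$, the first case of \eqref{eq:gauss} applies to $u_{j-\eta}$ on $[x-1,x+1]$, provided that $\tau_0\le1/16$. As $\int_{-1}^1h\ge1/2$ and $j^q\sim|x|^p$, the positive part of $u_{j-\eta}$ contributes at least $\rme^{-(4+o(1))|x|^p}$.
\end{itemize}
Hence $U_{\tau,\eta}(\Psi\Gamma)(x)\ge\rme^{-5|x|^p}$ for large $|x|$. On the other hand, \eqref{eq:packet} gives, for $\tau_0\le1/48$,
\[
|U_{\tau,\eta}\Psi(x)|+|U_{\tau,\eta}K(x)|\le C\rme^{-18|x|^{3/2}}+C\sum_{4\tau n^2>|x|}\rme^{n^2-|n|^{2p}}\le C\rme^{-6|x|^p}.
\]

Let $F$ be the multiple of $\Psi+\theta\Psi\Gamma+\theta K$ with $F(0)=1$. Note that
\[
U_{0,0}K(x)=2h(x)\sum_{n\ge1}\rme^{-n^{2p}}\cos nx\qquad\text{and}\qquad U_{0,0}(\Psi\Gamma)>0 .
\]
So we can fix $\theta>0$ so small that $U_{0,0}F$ is a strictly positive density with variance less than $1$. By the bounds above, there are $c,x_0>0$ such that
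\begin{equation}\label{eq:pos}
U_{\tau,\eta}F(x)\ge c\,\rme^{-5|x|^p}\qquad\text{for }|x|\ge x_0 .
\end{equation}
On the real line, the three terms of $F$ are positive, so
\begin{equation}\label{eq:rough}
F(n)\ge c\,\rme^{-n^{2p}}\qquad(n\ge1).
\end{equation}
Also $F(t)=O(\rme^{-c|t|^{2p}})$ on $\R$, with $2p>2$. Therefore $U_{\tau,\eta}F(x)$ is real-analytic in $x$ and jointly continuous in $(\tau,\eta,x)$. It is real because $F$ is real and even.

\paragraph{Step 4: removing the Gaussian components.}
By \eqref{eq:pos} and continuity on $[-x_0,x_0]$, we can fix $\tau_1\in(0,\tau_0]$ such that $U_{\tau_1,0}F>0$ on $\R$. Let $\tau\in\{0,\tau_1\}$. The function $U_{\tau,1}F$ takes negative values, because its Fourier transform has modulus $\rme^{t^2/2}F(t)>1=F(0)$ for small $t\ne0$. So the largest $\eta\in[0,1]$ with $U_{\tau,\eta}F\ge0$ is less than $1$. For this $\eta$, the function $U_{\tau,\eta}F$ has a zero, since otherwise \eqref{eq:pos} and continuity would allow a larger $\eta$.

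Call these two values $\eta_0$ and $\eta_1$, and put $T=U_{0,\eta_0}$ and $\tilde T=U_{\tau_1,\eta_1}$. Then $f=TF$ and $\tilde f=\tilde TF$ are continuous probability densities that each have a zero, so neither has a Gaussian component. Their characteristic functions are entire and $O(\rme^{C|z|^\rho})$, so both laws satisfy \eqref{eq:tail}.

\paragraph{Step 5: adding a second coordinate.}
Let $\mathcal E$ be the real linear span of the functions $z\mapsto\rme^{iyz}\Psi(\lambda z)$, for $y\in\R$ and $\lambda\in[1/2,1]$. For $G\in\mathcal E$, the functions $TG$ and $\tilde TG$ are real and analytic, and they are $O(\rme^{-6|x|^p})$ by \eqref{eq:packet}. Let $\mathcal E_0$ be the set of $G\in\mathcal E$ such that $|TG|\le Cf$ and $|\tilde TG|\le C\tilde f$ for some $C$. By \eqref{eq:pos} and analyticity, $f$ and $\tilde f$ have finitely many zeros, each of finite order. So $\mathcal E_0$ is the common kernel of finitely many linear forms, each of which evaluates a derivative of $TG$ or $\tilde TG$ at a point.

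For every $z\in\C$, some $G\in\mathcal E_0$ has $G(z)\ne0$. Otherwise, $G\mapsto G(z)$ would be a complex linear combination of these forms on $\mathcal E$. Choose $\lambda$ with $\Psi(\lambda z)\ne0$, and take $G(t)=\rme^{iyt}\Psi(\lambda t)$. By the Riemann--Lebesgue lemma, the forms tend to $0$ as $y\to\pm\infty$. But $|G(z)|=\rme^{-y\im z}|\Psi(\lambda z)|$ does not tend to $0$ in both directions, a contradiction.

The function $F$ has complex zeros, since $f$ is not Gaussian. List them as $\zeta_1,\zeta_2,\dots$, and choose $G_k\in\mathcal E_0$ with $G_k(\zeta_k)\ne0$, $|TG_k|\le f$ and $|\tilde TG_k|\le\tilde f$. These inequalities make the $G_k$ uniformly bounded on compact sets. If the $c_k$ are independent and uniform on $[0,2^{-k}]$, then almost surely $G=\sum_kc_kG_k$ vanishes at no $\zeta_k$. Fix such a $G$, and define $TG$ and $\tilde TG$ by the corresponding series. Then $|TG|\le f$ and $|\tilde TG|\le\tilde f$. The functions $F$ and $G$ have no common zero, and they are linearly independent.

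Let $R$ be the law on $\R\times\{-1,1\}$ with density $(f\pm TG)/2$ on the line $x_2=\pm1$. Define $\tilde R$ in the same way from $\tilde f$ and $\tilde TG$. Then
\[
\Phi_R(z_1,z_2)=\rme^{\eta_0z_1^2/2}\big(F(z_1)\cos z_2+iG(z_1)\sin z_2\big),\qquad
\Phi_{\tilde R}=\rme^{(\eta_1-\eta_0)z_1^2/2-i\tau_1z_1^3/3}\,\Phi_R .
\]
This gives (iii), and H2 follows from the two properties of $F$ and $G$. The first marginals have densities $f$ and $\tilde f$, and the second marginals are uniform on $\{-1,1\}$. So both laws belong to $\M_\rho$ and satisfy H4, and (ii) follows from \eqref{eq:rough}. Finally, \eqref{eq:same} holds with $Q=(\tilde f\,\rmd x_1)\otimes\delta_0$ and $\tilde Q=(f\,\rmd x_1)\otimes\delta_0$. \qed

\end{document}
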